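# The linear arboricity of k-degenerate graphs of maximum degree greater than 2k

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $k$-degenerate graph of maximum degree $\Delta\ge 2k+1$ or $\Delta=2k-1$ has linear arboricity exactly $\lceil\Delta/2\rceil$. This improves the threshold $2k^2-k$ of Chen, Hao and Yu. It answers their question whether $\Delta\ge 2k$ suffices, except at the single value $\Delta=2k$. For 3-degenerate graphs it lowers the threshold of Basavaraju, Bishnu, Francis and Pattanayak from 9 to 7. We also prove the Linear Arboricity Conjecture for $k$-degenerate graphs with $\Delta\ge 2k-2$, improving the previous bound $3k-1$. It follows that the conjecture holds for all 4-degenerate graphs.

## 1. Introduction

All graphs are finite and simple. A *linear forest* is a forest of maximum degree at most 2. The *linear arboricity* $\operatorname{la}(G)$ is the least number of linear forests that partition $E(G)$. Writing $\Delta=\Delta(G)$ for the maximum degree, we always have $\operatorname{la}(G)\ge\lceil\Delta/2\rceil$.

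The Linear Arboricity Conjecture (LAC) of Akiyama, Exoo and Harary [1] asserts that
$$\operatorname{la}(G)\le\left\lceil\frac{\Delta+1}{2}\right\rceil .$$
It is known for $\Delta\le 6$ and for $\Delta\in\{8,10\}$ [1, 2, 7, 8]. For general graphs, Lang and Postle [10] proved the bound $\Delta/2+O(\sqrt\Delta\log^4\Delta)$, and Christoph et al. [6] proved the bound $\Delta/2+O(\log|V(G)|)$.

A graph is *$k$-degenerate* if every nonempty subgraph has a vertex of degree at most $k$. Equivalently, its vertices can be ordered so that each has at most $k$ earlier neighbours.

### Previous results for degenerate graphs

- Basavaraju, Bishnu, Francis and Pattanayak [3] proved the LAC for 3-degenerate graphs. They also proved that a 3-degenerate graph with $\Delta\ge9$ has a partition into $\lceil\Delta/2\rceil$ linear forests in which the two edges at each vertex of degree 2 lie in different forests. For 2-degenerate graphs they proved $\operatorname{la}(G)=\lceil\Delta/2\rceil$ when $\Delta\ge5$.
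- Chen, Hao and Yu [4] proved $\operatorname{la}(G)=\lceil\Delta/2\rceil$ for $k$-degenerate graphs with $\Delta\ge 2k^2-k$. They asked whether a linear bound suffices, and specifically whether $\Delta\ge2k$ does.
- Wdowinski [13] proved the LAC for $k$-degenerate graphs with $\Delta\ge4k-2$. Chen, Hao and Yu [5] improved this to $\Delta\ge 3k-1$.

The results of [5, 13] determine $\operatorname{la}(G)$ for odd $\Delta$ in their ranges. Their proofs also cover certain even values, for example multiples of 4 that are at least $4k$ in [13]. Those proofs go through pseudoarboricity, and [13] allows multigraphs. Our comparisons concern simple graphs of given degeneracy.

### New results

**Theorem 1.** *Let $t\ge1$, and suppose that one of the following holds:*

*(a) $G$ is $(t-1)$-degenerate and $\Delta(G)\le 2t$;*

*(b) $G$ is $t$-degenerate and $\Delta(G)\le 2t-1$.*

*Then $E(G)$ can be partitioned into $t$ linear forests so that, at every vertex of degree less than $t$, all incident edges lie in different forests.*

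**Corollary 2.** *Let $k\ge1$, and let $G$ be a $k$-degenerate graph of maximum degree $\Delta$.*

*(i) If $\Delta\ge 2k+1$ or $\Delta=2k-1$, then $\operatorname{la}(G)=\lceil\Delta/2\rceil$.*

*(ii) If $\Delta\ge2k-2$, then $\operatorname{la}(G)\le\lceil(\Delta+1)/2\rceil$.*

**Corollary 3.** *The LAC holds for every 4-degenerate graph, and for every 5-degenerate graph with $\Delta\ne7$.*

| Statement | Previously | This paper |
|---|---|---|
| $\operatorname{la}=\lceil\Delta/2\rceil$ for 3-degenerate graphs | $\Delta\ge9$ [3] | $\Delta\ge7$ |
| $\operatorname{la}=\lceil\Delta/2\rceil$ for $k$-degenerate graphs | $\Delta\ge2k^2-k$ [4] | $\Delta\ge2k+1$ |
| LAC for $k$-degenerate graphs | $\Delta\ge3k-1$ [5] | $\Delta\ge2k-2$ |
| LAC for all $k$-degenerate graphs | $k\le3$ [3] | $k\le4$ |

Theorem 1(a) also retains and strengthens the extra property of degree-2 vertices obtained in [3].

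We do not determine $\operatorname{la}(G)$ in general when $\Delta=2k$. In Section 4 we show that in this case $k$ linear forests and one matching always suffice, and that $k$ linear forests suffice if $G$ is bipartite. We also show that the equality in Corollary 2(i) can fail at $\Delta=2k-2$ for each $2\le k\le5$.

The proof allows a separate degree bound at each vertex. Given $f\colon V(G)\to\{1,2,\dots\}$, an *$f$-forest* is a forest in $G$ in which every vertex $v$ has degree at most $f(v)$.

**Theorem 4.** *Let $t\ge 1$ and $f\colon V(G)\to\{1,2,\dots\}$, and suppose that one of the following holds:*

*(a) $G$ is $(t-1)$-degenerate, $d(v)\le tf(v)$ for all $v$, and $f(v)\ge2$ whenever $d(v)\ge t$;*

*(b) $G$ is $t$-degenerate and $d(v)<tf(v)$ for all $v$.*

*Then $E(G)$ can be partitioned into $t$ $f$-forests.*

In particular, suppose that $f\ge2$ and $G$ is $k$-degenerate. Then the trivial lower bound $\max_v\lceil d(v)/f(v)\rceil$ on the number of $f$-forests is attained whenever it exceeds $k$.

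### The method

Exchanging two colours along an alternating trail can create a monochromatic cycle. This is the usual obstacle to applying edge-colouring arguments to linear arboricity.

We avoid it by fixing a degeneracy order and requiring the edges from each vertex to its earlier neighbours to have distinct colours. This local condition excludes monochromatic cycles. It comes from the standard proof that arboricity is at most degeneracy; see, for example, [13]. The key point is that the condition survives colour exchanges if the trails are routed suitably through each vertex.

We can therefore run Vizing's fan argument [11], with vertex capacities as in the $f$-colourings of Hakimi and Kariv [9]. In part (a), the centre of the fan plays the role of the "pivot" in [3].

## 2. An extension lemma

In this section $H$ is a graph, colours are taken from $\{1,\dots,t\}$, and each vertex $x$ is given

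- a positive integer *capacity* $g(x)$, and
- a set $R(x)$ of edges incident with $x$, said to be *marked at $x$*.

We assume that $R(x)=\emptyset$ whenever $g(x)=1$. An edge may be marked at one end and unmarked at the other.

An edge-colouring of $H$, or of a subgraph of $H$, is *valid* if at every vertex $x$:

- each colour appears on at most $g(x)$ edges, and
- each colour appears on at most one edge of $R(x)$.

A colour is *free at $x$* if it appears on fewer than $g(x)$ edges at $x$.

### Exchanging two colours

Fix a valid colouring and two distinct colours $\alpha,\beta$. At each vertex $x$, form as many disjoint pairs as possible, each consisting of an $\alpha$-edge and a $\beta$-edge at $x$, subject to the following rule:

> If $R(x)$ contains both an $\alpha$-edge and a $\beta$-edge, then these two edges are paired at $x$.

This is possible because $R(x)$ contains at most one edge of each colour. Call the resulting system of pairs a *pairing*. The $\alpha$- or $\beta$-edges left *unpaired* at $x$ all have the same colour, namely the one that appears more often at $x$.

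In the subgraph formed by the $\alpha$- and $\beta$-edges, split each vertex $x$ into one vertex for each pair at $x$ and one vertex for each unpaired edge at $x$. The resulting graph is a disjoint union of paths and cycles. Its path components correspond to edge-disjoint trails in $H$, which we call *chains*.

Each chain has two ends, possibly at the same vertex of $H$. The ends of chains at $x$ correspond bijectively to the edges unpaired at $x$. To *switch* a chain is to exchange $\alpha$ and $\beta$ on its edges.

**Lemma 5.** *Switching a chain gives a valid colouring. The numbers of $\alpha$- and $\beta$-edges at a vertex $x$ change only through the ends of the chain at $x$: each such end turns one unpaired edge at $x$ into an edge of the other colour.*

*Proof.* Suppose that $x$ has $p$ pairs and $q$ unpaired edges. The more frequent of the two colours appears $p+q$ times at $x$, so $p+q\le g(x)$.

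A chain contains either both edges of a pair or neither. Hence each pair still has one edge of each colour after the switch. This proves the second assertion. It also shows that each of $\alpha,\beta$ now appears at most $p+q\le g(x)$ times at $x$.

At most two edges of $R(x)$ have a colour in $\{\alpha,\beta\}$. If there are two, they are paired at $x$, so their colours remain distinct. All other colour classes are unchanged. ∎

### The fan argument

**Lemma 6.** *Let $v$ be a vertex with $d_H(v)\le t\,g(v)$. Suppose that every edge $vx\notin R(v)$ satisfies*
$$vx\notin R(x)\qquad\text{and}\qquad d_H(x)<t\,g(x).\tag{1}$$
*Let $e_0=vx_0$ be an edge not in $R(v)$. If $H-e_0$ has a valid colouring, then so does $H$.*

*Proof.* Suppose that $H$ has no valid colouring.

Given a valid colouring $\psi$ of $H-e_0$, a *fan* is a sequence $x_0,x_1,\dots,x_r$ of distinct neighbours of $v$, starting at the given vertex $x_0$, such that

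- no edge $e_h=vx_h$ lies in $R(v)$, and
- $\psi(e_{h+1})$ is free at $x_h$ for $0\le h<r$.

**Claim.** *For every valid colouring $\psi$ of $H-e_0$ and every fan $x_0,\dots,x_r$, no colour is free at both $v$ and $x_r$.*

Suppose that $\gamma$ is free at both. Give $e_h$ the colour $\psi(e_{h+1})$ for $0\le h<r$, and give $e_r$ the colour $\gamma$. The multiset of colours at $v$ gains one copy of $\gamma$ and is otherwise unchanged. At each $x_h$ only the edge $e_h$ is affected, and it receives a colour that was free at $x_h$. So all capacities are respected. By (1), the edges $e_h$ are unmarked at both ends, so no marked edge is affected. We have obtained a valid colouring of $H$, a contradiction. This proves the Claim.

**Building a fan.** Fix a valid colouring $\varphi$ of $H-e_0$. Since $d_{H-e_0}(v)<t\,g(v)$, some colour $\alpha$ is free at $v$.

Start with the fan $x_0$. Suppose that we have built a fan $x_0,\dots,x_h$ whose edges $e_1,\dots,e_h$ have distinct colours $\beta_0,\dots,\beta_{h-1}$, respectively. By (1), some colour $\beta_h$ is free at $x_h$. By the Claim, $\beta_h$ is not free at $v$. Thus $\beta_h\ne\alpha$, and $\beta_h$ appears exactly $g(v)$ times at $v$.

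Some $\beta_h$-edge at $v$ is unmarked at $v$. Indeed, if $g(v)=1$ then $R(v)=\emptyset$, and if $g(v)\ge2$ then at most one of these $g(v)$ edges is marked at $v$.

If $\beta_h\notin\{\beta_0,\dots,\beta_{h-1}\}$, let $e_{h+1}=vx_{h+1}$ be such an unmarked edge. It differs from $e_0,\dots,e_h$. Since $H$ is simple, $x_{h+1}$ is a new vertex, and the fan is extended. Otherwise, stop.

The process ends with a fan $x_0,\dots,x_j$ and an index $i<j$ such that $\beta_j=\beta_i$. Write $\beta$ for this colour. We record three facts.

1. Among $e_1,\dots,e_j$, only $e_{i+1}$ has a colour in $\{\alpha,\beta\}$, and its colour is $\beta$.
2. At both $x_i$ and $x_j$, the colour $\beta$ is free, and by the Claim $\alpha$ is not. So each of these vertices has more $\alpha$-edges than $\beta$-edges.
3. At $v$ there are exactly $g(v)$ edges of colour $\beta$ and at most $g(v)-1$ edges of colour $\alpha$.

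Choose a pairing for $\alpha,\beta$ in which $e_{i+1}$ is unpaired at $v$. This is possible by fact 3, because $e_{i+1}\notin R(v)$. By fact 2, there is a chain $T$ with an end at $x_i$ and a chain $T'$ with an end at $x_j$. All unpaired edges at $x_i$ and at $x_j$ have colour $\alpha$.

**The first chain.** Switch $T$ in $\varphi$. By Lemma 5, the new colouring is valid and $\alpha$ is free at $x_i$. The sequence $x_0,\dots,x_i$ is still a fan, since none of $\beta_0,\dots,\beta_{i-1}$ is $\alpha$ or $\beta$. By the Claim, $\alpha$ is no longer free at $v$.

Hence the other end of $T$ is at $v$, and the switch increased the number of $\alpha$-edges at $v$ by exactly one. So under $\varphi$ there are exactly $g(v)-1$ such edges, and $e_{i+1}$ is the only edge unpaired at $v$. It follows that $T$ contains $e_{i+1}$, and that no other chain has an end at $v$.

**The second chain.** The ends of $T$ are at $x_i$ and $v$, so $T'\ne T$. Return to $\varphi$ and switch $T'$ instead. The resulting valid colouring has the following properties.

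- The colour $\alpha$ is free at $x_j$, by Lemma 5.
- The colour $\alpha$ is still free at $v$, since $T'$ has no end at $v$.
- The edge $e_{i+1}$ still has colour $\beta$, since it lies in $T$.
- The colour $\beta$ is still free at $x_i$. To see this, let $x_i$ have $p$ pairs and $q$ unpaired edges, so that $p+q\le g(x_i)$. One unpaired edge lies in $T$ and keeps the colour $\alpha$. Thus $\beta$ appears at most $p+q-1$ times at $x_i$.

By fact 1 and the last two properties, $x_0,\dots,x_j$ is still a fan. The first two properties now contradict the Claim. ∎

## 3. Proofs of the main results

Fix a linear order on $V(G)$, a function $f\colon V(G)\to\{1,2,\dots\}$, and $t$ colours. A *back edge at $x$* is an edge joining $x$ to an earlier vertex. Call an edge-colouring of a subgraph of $G$ *good* if at every vertex $x$:

- each colour appears on at most $f(x)$ edges, and
- the back edges at $x$ have distinct colours.

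In a good colouring every colour class is an $f$-forest. Indeed, the last vertex of a monochromatic cycle would have two back edges of the same colour. So to prove Theorem 4, it suffices to find a good colouring for some order.

**Proposition 7.** *Suppose that every vertex $x$ has at most $t$ earlier neighbours and satisfies $d_G(x)<tf(x)$. Then $G$ has a good colouring.*

*Proof.* We use induction on $|E(G)|$. The edgeless case is trivial, and the hypotheses are preserved by deleting edges.

Let $v$ be the last non-isolated vertex. All edges at $v$ are back edges at $v$, so $d_G(v)\le t$. Set $g(v)=1$, and set $g(x)=f(x)$ for $x\ne v$. Let $R(x)$ be the set of back edges at $x$ if $g(x)\ge2$, and let $R(x)=\emptyset$ otherwise. With these choices, a colouring of a subgraph of $G$ is valid if and only if it is good.

Every neighbour $x$ of $v$ precedes $v$. Hence $vx\notin R(x)$, and also $d_G(x)<tf(x)=t\,g(x)$. Thus the hypotheses of Lemma 6 hold at $v$.

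Let $e_0$ be any edge at $v$. By induction $G-e_0$ has a good colouring, and by Lemma 6 so does $G$. ∎

*Proof of Theorem 4.* Part (b) follows by applying Proposition 7 to a degeneracy order.

For part (a), let
$$L=\{x\in V(G): d_G(x)\le t-1\}.$$
We may assume that $f=1$ on $L$, since this preserves the hypotheses and strengthens the conclusion. Outside $L$ we have $f\ge2$.

Order $V(G)\setminus L$ so that each vertex has at most $t-1$ earlier neighbours. Then append the vertices of $L$ in any order. Every vertex of $G$ now has at most $t-1$ earlier neighbours.

Keep $L$, $f$ and this order fixed. We prove by induction on $|E(H)|$ that every spanning subgraph $H$ of $G$ has a good colouring.

If every edge of $H$ has both ends in $L$, then $d_H(x)<t\le tf(x)$ for all $x$, and Proposition 7 applies to $H$.

Otherwise, some vertex outside $L$ has a later neighbour in $H$. Let $v$ be the last such vertex outside $L$, and consider any vertex $x$ after $v$. Either $x\in L$, or all edges of $H$ at $x$ are back edges at $x$. In both cases $d_H(x)\le t-1$, and a good colouring must give distinct colours to all edges of $H$ at $x$.

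Define capacities and marks as follows.

- If $x$ comes after $v$, set $g(x)=1$ and $R(x)=\emptyset$.
- If $x=v$ or $x$ precedes $v$, set $g(x)=f(x)$ and let $R(x)$ be the set of back edges of $H$ at $x$. Here $x\notin L$, so $g(x)\ge2$.

A colouring of a subgraph of $H$ is then valid if and only if it is good.

We have $d_H(v)\le tf(v)=t\,g(v)$. If an edge $vx$ of $H$ is not in $R(v)$, then $x$ comes after $v$. Hence $vx\notin R(x)$ and $d_H(x)\le t-1<t\,g(x)$. Thus the hypotheses of Lemma 6 hold at $v$.

Let $e_0$ be an edge of $H$ joining $v$ to a later vertex. By induction $H-e_0$ has a good colouring, and by Lemma 6 so does $H$. ∎

*Proof of Theorem 1.* Set $f(x)=1$ if $d(x)<t$, and $f(x)=2$ otherwise. Each case of Theorem 1 then satisfies the corresponding hypothesis of Theorem 4. Every $f$-forest is a linear forest with at most one edge at each vertex of degree less than $t$. ∎

*Proof of Corollary 2.* If $\Delta\ge2k+1$, then $t=\lceil\Delta/2\rceil$ satisfies $k\le t-1$ and $\Delta\le2t$, so Theorem 1(a) applies. If $\Delta=2k-1$, apply Theorem 1(b) with $t=k$. Together with the trivial lower bound, this proves (i).

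If $\Delta\ge2k-2$, then $t=\lceil(\Delta+1)/2\rceil$ satisfies $k\le t$ and $\Delta\le2t-1$. So Theorem 1(b) gives (ii). ∎

*Proof of Corollary 3.* Corollary 2(ii) covers 4-degenerate graphs with $\Delta\ge6$ and 5-degenerate graphs with $\Delta\ge8$. The LAC holds for every graph with $\Delta\le6$. It is trivial for $\Delta\le2$, it is due to Akiyama, Exoo and Harary [1, 2] for $\Delta\in\{3,4\}$, and it is due to Enomoto and Péroche [7] for $\Delta\in\{5,6\}$. ∎

The proofs of Theorems 1 and 4 are constructive. Each edge is inserted by building one fan, examining at most two chains, and shifting colours along the fan. The partitions can therefore be found in polynomial time.

## 4. The cases Δ = 2k and Δ = 2k − 2

The following two statements hold at the one value of $\Delta\ge2k-1$ not covered by Corollary 2(i). The case $k=2$ of the second is in [3].

**Proposition 8.** *Let $k\ge1$, and let $G$ be $k$-degenerate with $\Delta(G)=2k$.*

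*(i) $E(G)$ can be partitioned into $k$ linear forests and one matching.*

*(ii) If $G$ is bipartite, then $\operatorname{la}(G)=k$.*

*Proof.* (i) Vizing [12] proved that a $k$-degenerate graph with $\Delta\ge2k$ has a proper edge-colouring with $\Delta$ colours. Any colour class $M$ of such a colouring is a matching covering all vertices of degree $2k$. So $\Delta(G-M)\le2k-1$, and Theorem 1(b) applies to $G-M$ with $t=k$.

(ii) Fix an order in which each vertex has at most $k$ back edges. Split each vertex into two vertices of degree at most $k$, one of which receives all its back edges. The resulting graph is bipartite, so by König's theorem it has a proper edge-colouring with $k$ colours. In $G$ this is a good colouring for $f\equiv2$. ∎

**A parity obstruction.** When $\Delta=2k$, a good colouring with $k$ colours need not exist for a given degeneracy order. Let $k$ be even. Take a clique on $u_0,\dots,u_k$, followed by vertices $w_0,\dots,w_k$, where $w_i$ is adjacent to every $u_j$ with $j\ne i$. Each vertex has at most $k$ earlier neighbours, and $\Delta=2k$.

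In a good colouring with $k$ colours and $f\equiv2$, each colour would appear exactly twice at every $u_j$ and exactly once at every $w_i$. Each colour class would then have odd degree sum $3(k+1)$, which is impossible. This obstructs our method, but it does not show that $\operatorname{la}(G)>k$.

**Proposition 9.** *For each $k\in\{2,3,4,5\}$ there is a $k$-degenerate graph with $\Delta=2k-2$ and $\operatorname{la}(G)>\Delta/2$.*

*Proof.* Let $r=\binom{k-1}{2}$. Start with $K_{k+1}$ and append vertices $a_1,\dots,a_r$, joining $a_i$ to $a_j$ whenever $0<|i-j|\le k-2$. Then join each $a_i$ to enough clique vertices that it has exactly $k$ earlier neighbours. Choose the clique vertices in cyclic order, continuing from one $a_i$ to the next, so that they are used as evenly as possible. The resulting graph is $k$-degenerate.

For $k=2,3,4,5$, the numbers of edges between the new vertices and the clique are $0,3,9,18$, respectively. So the largest degree of a clique vertex is $k+(k-2)$. Each $a_i$ has at most $k-2$ later neighbours. Hence $\Delta=2k-2$.

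The graph has $n=k+1+r$ vertices and
$$\binom{k+1}{2}+kr=(k-1)(n-1)+1$$
edges. It therefore cannot be partitioned into $k-1$ forests. ∎

Basavaraju et al. [3] asked for the least $D$ such that every 3-degenerate graph with $\Delta\ge D$ has linear arboricity $\lceil\Delta/2\rceil$. By Corollary 2(i) and Proposition 9, the answer is either 5 or 7, and it depends only on the case $\Delta=6$. That case remains open, as does their conjecture for 2-degenerate graphs with $\Delta=4$.
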